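\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{hyperbolic step and recurrence for parabolic iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the problem of recognizing the hyperbolic step of a parabolic
self-map $F$ of the upper half-plane without iterating it. The answer is an
integral test on $1/(F(z)-z)$, and it requires no regularity, symmetry or
moment hypothesis. A second test decides whether the orbits satisfy the
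Blaschke condition. Together they characterize the exact and the conservative
maps among all parabolic inner functions. We also determine the slopes of the
orbits. The proofs compare the iterates of $F$, for all times, with the flow of
the vector field $F(z)-z$.
\end{abstract}

\subjclass[2020]{Primary: 30D05; Secondary: 37A40, 46L53.}

\keywords{Parabolic self-maps; Hyperbolic step; Inner functions; Monotone convolution.}

\maketitle

\section{Introduction}

The parabolic self-maps of a half-plane were divided into two classes by
Pommerenke \cite{Pom} and Baker and Pommerenke \cite{BP}; see also \cite{Cow}.
A map has zero or positive \emph{hyperbolic step} according as the hyperbolic
distance between consecutive points of an orbit tends to zero or not. The class
determines the linear model of the map and, for an inner function, the
ergodicity of its boundary values. It is a classical problem to find the class
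from the map itself, with no knowledge of its iterates. For maps with enough
smoothness at the Denjoy--Wolff point this was done in \cite{BS,CDP}. The
closest earlier work is that of Contreras, Cruz-Zamorano and
Rodr\'{\i}guez-Piazza \cite{CCR1}. They answer the question under additional
hypotheses on the Nevanlinna measure of the map, such as a finite first moment
or symmetry.

A second dichotomy presents the same difficulty. Aaronson \cite{Aar1} showed
that the boundary map of an inner function is conservative precisely when its
orbits violate the Blaschke condition; see also \cite{DM,BMS}. This condition
again involves all the iterates. It has been made explicit for special
classes, among them odd maps \cite{Aar1} and maps arising from the domain of
attraction of the normal law \cite{Wang2}. To our knowledge, neither problem
has been solved in general.

Here we solve both, for every parabolic map $F$ with Denjoy--Wolff point
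$\infty$. Put $p(z)=F(z)-z$ and
\begin{equation}\label{eq:J}
J_{\pm}=\int_{0}^{\infty}\frac{\Im p(\pm x+i)}{|p(\pm x+i)|^{2}}\,dx,
\qquad
J_{0}=\int_{1}^{\infty}\frac{\Im p(iy)}{|p(iy)|^{2}}\,\frac{dy}{y}.
\end{equation}
The orbits satisfy the Blaschke condition if and only if $J_{0}<\infty$. In that
case $1/p(iy)$ has a real limit $\beta$ as $y\to\infty$. The step is positive if
and only if $J_{+}<\infty$ and $\beta\geq0$, or $J_{-}<\infty$ and $\beta\leq0$.

Our error estimate resembles one in Wang's analytic treatment of c-free convolution
\cite{Wang1}. There each infinitesimal summand is replaced by its boolean
transform, and the error is bounded by an imaginary part. Imaginary parts have
a fixed sign, so the errors can be summed with no moment assumption. Composition
of parabolic maps is a special c-free convolution \cite{Fra}, and $-p$ is the
boolean transform. Anshelevich and Williams \cite{AW} compared iterates with the
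flow of $p$ over bounded intervals of rescaled time; see \cite{SH} for recent
limit theorems of that kind. Our questions concern unbounded times, over which
the obvious error bound diverges. The new ingredient is a bounded correction to
$\Im\int dz/p$. After this correction, the error made at each step is dominated
by the loss in the Schwarz--Pick inequality at that step, and these losses
telescope.

Section 2 introduces the measure and the flow attached to $p$. In Section 3 we
prove that orbits follow the flow and deduce the main result (Theorem
\ref{thm:main}), the characterization of the step. Section 4 treats recurrence
and inner functions. Section 5 describes the slopes of the orbits.

\section{Setting and Basic Properties}

Apart from the Nevanlinna representation and the inequalities of Schwarz--Pick,
Harnack and Koebe, the only tool needed for the three theorems is the existence
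of the flow in Section 2.3. We refer to \cite{BCD} for background.

\subsection{Parabolic maps and the hyperbolic step}

Let $\C^{+}$ be the upper half-plane. For a probability measure $\mu$ on $\R$,
write
\[
F_{\mu}(z)=\left(\int_{\R}\frac{d\mu(t)}{z-t}\right)^{-1},\qquad
E_{\mu}(z)=z-F_{\mu}(z).
\]
The maps $F_{\mu}$ with $\mu\neq\delta_{0}$ are exactly the parabolic self-maps
of $\C^{+}$ with Denjoy--Wolff point $\infty$. Every parabolic self-map of a disc
or half-plane is conjugate to one of them. The iterate $F_{\mu}^{n}$ corresponds
to the monotone convolution power $\mu^{\rhd n}$.

We fix $F=F_{\mu}$ with $\mu\neq\delta_0$ and write $z_{n}=F^{n}(z)$. The function
$p=-E_{\mu}$ has the form
\begin{equation}\label{eq:p}
p(z)=\gamma+\int_{\R}\frac{1+tz}{t-z}\,d\sigma(t),
\end{equation}
with $\gamma\in\R$ and $\sigma$ a finite positive measure. Either $p$ is a nonzero
real constant or $\Im p>0$ on $\C^{+}$. In both cases $p(iy)=o(y)$ as
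$y\to\infty$. Formula \eqref{eq:p} also defines $p$ on the lower half-plane, and
$p(\bar z)=\overline{p(z)}$.

Let $\rho(z,w)=|w-z|/|w-\bar z|$, and let $d=\log\frac{1+\rho}{1-\rho}$ be the
hyperbolic distance. Holomorphic self-maps of $\C^{+}$ do not increase $\rho$ or
$d$. A positive harmonic function $v$ satisfies $v(w)\leq e^{d(z,w)}v(z)$. Set
\[
s(z)=\frac{|p(z)|}{\Im z},\qquad
\lambda(z)=\frac{F(z)-z}{F(z)-\bar z},
\]
so that $|\lambda(z)|=\rho(z,F(z))$.

\begin{lem}\label{lem:s}
For $z,w\in\C^{+}$ we have:
\begin{enumerate}
\item $\Re\lambda(z)>0$ and $s(z)/(2+s(z))\leq|\lambda(z)|\leq s(z)/2$;
\item $|\lambda(F(z))|\leq|\lambda(z)|$;
\item $s(w)\leq e^{2d(z,w)}s(z)$.
\end{enumerate}
Moreover, $s(iy)\to0$ as $y\to\infty$.
\end{lem}

\begin{proof}
With $\xi=p(z)/\Im z$ we have $\lambda(z)=\xi/(\xi+2i)$, where $\xi\neq0$ and
$\Im\xi\geq0$. This gives (1). Part (2) is the Schwarz--Pick inequality for $F$.
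The same inequality for $p$ gives $|p'(z)|\leq|p(z)|/\Im z$. Thus $\log|p|$ and
$\log\Im z$ are both $1$-Lipschitz for $d$, which proves (3). The last assertion
restates $p(iy)=o(y)$.
\end{proof}

\begin{defn}
The map $F$ has \emph{zero step} if $\lim_{n}|\lambda(z_{n})|=0$, and
\emph{positive step} otherwise.
\end{defn}

By Lemma \ref{lem:s}, zero step means $s(z_{n})\to0$, and positive step means
$\inf_{n}s(z_{n})>0$. Two orbits stay a bounded distance apart, so (3) shows that
the alternative does not depend on $z$.

\subsection{The index measure}

Since $\Im(1/p)\leq0$, there are $\alpha\geq0$, $\gamma'\in\R$ and a positive
measure $\nu$ with $\int(1+t^{2})^{-1}d\nu<\infty$ such that
\begin{equation}\label{eq:q}
\frac{1}{p(z)}=\gamma'-\alpha z+\int_{\R}\left(\frac{1}{z-t}+\frac{t}{1+t^{2}}\right)d\nu(t).
\end{equation}
Suppose that $F$ is meromorphic in $\C$ and real on $\R$, with real fixed points
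$x_{k}$. Computing residues gives
\begin{equation}\label{eq:index}
\nu=\sum_{k}\frac{\delta_{x_{k}}}{F'(x_{k})-1}.
\end{equation}
Up to sign, these weights are the holomorphic indices of the fixed points
\cite[\S12]{Mil}, and we call $\nu$ the \emph{index measure} of $F$. Sums of such
weights also occur in the inequalities of Cowen and Pommerenke \cite{CP}.

\begin{lem}\label{lem:J}
The integrals \eqref{eq:J} have the following properties.
\begin{enumerate}
\item $J_{0}<\infty$ if and only if $\alpha=0$ and $\int(1+|t|)^{-1}d\nu<\infty$.
In this case
\begin{equation}\label{eq:beta}
\frac{1}{p(z)}=\beta+\int_{\R}\frac{d\nu(t)}{z-t},\qquad
\beta=\lim_{y\to\infty}\frac{1}{p(iy)}\in\R.
\end{equation}
\item $J_{+}<\infty$ if and only if $J_{0}<\infty$ and $\nu([0,\infty))<\infty$.
In this case $J_{+}=\int\arg(i-t)\,d\nu(t)$.
\item $J_{-}<\infty$ if and only if $J_{0}<\infty$ and $\nu((-\infty,0])<\infty$.
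In this case $J_{-}=\int(\pi-\arg(i-t))\,d\nu(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:q},
\[
\frac{\Im p(x+iy)}{|p(x+iy)|^{2}}=\alpha y+\int_{\R}\frac{y\,d\nu(t)}{(x-t)^{2}+y^{2}}.
\]
Apply Tonelli's theorem. The integral $\int_{1}^{\infty}(t^{2}+y^{2})^{-1}dy$ is
comparable with $(1+|t|)^{-1}$, which gives the equivalence in (1). Formula
\eqref{eq:beta} then follows by dominated convergence. Next,
\[
\int_{0}^{\infty}\frac{dx}{(x-t)^{2}+1}=\arg(i-t).
\]
This is comparable with $1$ for $t\geq0$ and with $(1+|t|)^{-1}$ for $t<0$, which
gives (2). The proof of (3) is symmetric.
\end{proof}

\subsection{The associated flow}

By a theorem of Berkson and Porta \cite{BeP}, the equation
$\partial_{\tau}\phi_{\tau}=p\circ\phi_{\tau}$, $\phi_{0}=\mathrm{id}$, defines
holomorphic self-maps $\phi_{\tau}$ of $\C^{+}$ for all $\tau\geq0$. Put
\[
h(z)=\int_{i}^{z}\frac{d\zeta}{p(\zeta)},\qquad u=\Im h,\qquad\Omega=h(\C^{+}).
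\]
Then $h\circ\phi_{\tau}=h+\tau$. When $F$ is holomorphic near its fixed point, $h$
is the familiar first approximation to the Fatou coordinate.

\begin{lem}\label{lem:h}
The function $h$ is univalent, $\Omega+\tau\subset\Omega$ for $\tau\geq0$, and
$\phi_{\tau}\to\infty$ locally uniformly as $\tau\to\infty$. Moreover,
\begin{equation}\label{eq:koebe}
\frac{1}{2s(z)}\leq\dist(h(z),\partial\Omega)\leq\frac{2}{s(z)},
\end{equation}
and
\begin{equation}\label{eq:near}
\rho(z,h^{-1}(\zeta))\leq2s(z)|\zeta-h(z)|\qquad\text{if }\ 2s(z)|\zeta-h(z)|<1.
\end{equation}
\end{lem}

\begin{proof}
Either $h$ is affine or $\Im h'<0$ on the convex set $\C^{+}$, so $h$ is univalent.
The identity $h\circ\phi_{\tau}=h+\tau$ gives the invariance of $\Omega$. It also
gives $\phi_{\tau}\to\infty$, because $\Im\phi_{\tau}(z)\geq\Im z$ and $h$ is bounded
on compact subsets of $\C^{+}$. Since $\Im z\,|h'(z)|=1/s(z)$, the inequalities
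\eqref{eq:koebe} are Koebe's one-quarter theorem and the Schwarz lemma. For
\eqref{eq:near}, apply the Schwarz lemma to $h^{-1}$ on the disc with center $h(z)$
and radius $1/(2s(z))$.
\end{proof}

\begin{prop}\label{prop:u}
The function $u$ is bounded below on $\C^{+}$ if and only if $J_{+}<\infty$ and
$\beta\geq0$. It is bounded above if and only if $J_{-}<\infty$ and $\beta\leq0$.
\end{prop}

\begin{proof}
We have $u(x+i)\to-J_{+}$ as $x\to+\infty$, and $u(x+i)\to J_{-}$ as $x\to-\infty$.
So if $u$ is bounded below then $J_{+}<\infty$, and \eqref{eq:beta} holds. Since
\[
u(iy)=\int_{1}^{y}\Re\frac{1}{p(iv)}\,dv=\beta y+o(y),
\]
we also get $\beta\geq0$. Conversely, integration of \eqref{eq:beta} gives
\[
u(z)=\beta(\Im z-1)+\int_{\R}\left[\arg(z-t)-\arg(i-t)\right]d\nu(t).
\]
If $J_{+}<\infty$ and $\beta\geq0$, this is at least $-\beta-J_{+}$. The second
assertion is proved in the same way, using $\arg(z-t)\leq\pi$.
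\end{proof}

\section{Proof of the Main Result}

The function $u$ is constant along the flow. We will show that it is almost
constant along orbits of $F$ with a small initial step. A first estimate bounds
its change in one step by $\Im p(z)/\Im z$. The sum of these bounds along an orbit
is of order $\log\Im z_{n}$, which is useless when $\Im z_{n}\to\infty$. We
therefore work with
\[
I(z)=u(z)+\tfrac{1}{2}\arg\lambda(z),
\]
where $|\arg\lambda|<\pi/2$ by Lemma \ref{lem:s}. All constants implied by
$O(\cdot)$ in this section are absolute.

For nonreal $z$ and $\zeta$, set
\[
p[z,\zeta]=\int_{\R}\frac{(1+t^{2})\,d\sigma(t)}{(t-z)(t-\zeta)},
\]
so that $p(\zeta)-p(z)=(\zeta-z)\,p[z,\zeta]$. Fix $z=x+iy\in\C^{+}$ and put
\[
\xi=\frac{p(z)}{y},\qquad\kappa(t)=\frac{y}{t-z},\qquad
dM(t)=\frac{1+t^{2}}{|t-z|^{2}}\,d\sigma(t).
\]
Define real numbers $b$, $c$ and $D$ by
\[
b=M(\R),\qquad c+iD=\int_{\R}\kappa\,dM.
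\]
As in \cite[Proposition 3.1]{Wang1}, the point of the next lemma is that every
remainder is controlled by an imaginary part, in this case $D$.

\begin{lem}\label{lem:exp}
Suppose that $s=s(z)\leq1/10$. Then
\begin{equation}\label{eq:cs}
b=\Im\xi,\qquad0\leq D\leq b\leq s,\qquad c^{2}+D^{2}\leq sD.
\end{equation}
For $0\leq r\leq1$ and $\zeta_{r}=z+rp(z)$, the numbers $p[z,\zeta_{r}]$ and
$p[\bar z,\zeta_{r}]$ have modulus at most $10b/9$, and
\begin{align}
p[\bar z,\zeta_{r}]&=b+r\xi c+O(sD),\label{eq:A}\\
p[z,\zeta_{r}]-p[\bar z,\zeta_{r}]&=2i(c+iD)+O(sD).\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
Taking imaginary parts in \eqref{eq:p} gives $b=\Im\xi$, and $|\xi|=s$. We have
$|\kappa|\leq1$ and $\Im\kappa=|\kappa|^{2}$. Hence
\[
D=\int_{\R}|\kappa|^{2}\,dM\leq b,
\]
and the Cauchy--Schwarz inequality gives $|c+iD|^{2}\leq bD$. This proves
\eqref{eq:cs}.

Next, $t-\bar z=(t-z)(1+2i\kappa)$ and $t-\zeta_{r}=(t-z)(1-r\xi\kappa)$. Therefore
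\[
p[\bar z,\zeta_{r}]=\int_{\R}\frac{dM}{1-r\xi\kappa},\qquad
p[z,\zeta_{r}]=\int_{\R}\frac{1+2i\kappa}{1-r\xi\kappa}\,dM.
\]
The bound on the moduli follows from $|1+2i\kappa|=1$ and $|r\xi\kappa|\leq1/10$.
To obtain \eqref{eq:A} and \eqref{eq:B}, integrate the expansions
\[
\frac{1}{1-r\xi\kappa}=1+r\xi\kappa+O(s^{2}|\kappa|^{2}),\qquad
\frac{\kappa}{1-r\xi\kappa}=\kappa+O(s|\kappa|^{2})
\]
against $M$.
\end{proof}

\begin{prop}\label{prop:one}
There are absolute constants $s_{1}\in(0,1/10]$ and $C_{1}>0$ with the following
property. If $s(z)\leq s_{1}$, $w=F(z)$ and $b=\Im p(z)/\Im z$, then
\begin{enumerate}
\item $|h(w)-h(z)-1|\leq b$;
\item $|\lambda(w)|\geq e^{-3b}|\lambda(z)|$;
\item $|I(w)-I(z)|\leq C_{1}\left(|\lambda(z)|-|\lambda(w)|\right)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem:exp}. By that lemma, the differences
$p[z,\zeta_{r}]-b$ and $p[\bar z,\zeta_{r}]-b$ are $O(\sqrt{sD})$. Consequently all
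terms quadratic in these differences are $O(sD)$.

Since $p(\zeta_{r})=p(z)(1+rp[z,\zeta_{r}])$, integration along the segment from $z$
to $w$ gives
\begin{equation}\label{eq:dh}
h(w)-h(z)=\int_{0}^{1}\frac{dr}{1+rp[z,\zeta_{r}]}.
\end{equation}
The bound $|p[z,\zeta_{r}]|\leq10b/9\leq1/9$ proves (1). The integrand in
\eqref{eq:dh} equals
\[
\frac{1}{1+rb}-\frac{r\left(p[z,\zeta_{r}]-b\right)}{(1+rb)^{2}}+O(sD).
\]
By \eqref{eq:A}, \eqref{eq:B} and $\Im\xi=b$, we have
$\Im p[z,\zeta_{r}]=(2+rb)c+O(sD)$. The function $(2r+r^{2}b)/(1+rb)^{2}$ is the
derivative of $r^{2}/(1+rb)$. Hence
\begin{equation}\label{eq:du}
u(w)-u(z)=-\frac{c}{1+b}+O(sD).
\end{equation}

Now consider $\lambda$. Because $w=F(z)$ and $\bar w=\bar z+p(\bar z)$,
\[
F(w)-w=(w-z)(1+p[z,w]),\qquad F(w)-\bar w=(w-\bar z)(1+p[\bar z,w]).
\]
Thus the quotient $\chi=\lambda(w)/\lambda(z)$ is given by
\[
\chi=1+\frac{p[z,w]-p[\bar z,w]}{1+p[\bar z,w]}.
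\]
Lemma \ref{lem:exp} with $r=1$ shows that $|\chi-1|\leq1/4$ and that the principal
logarithm satisfies
\begin{equation}\label{eq:chi}
\log\chi=\frac{2ic-2D}{1+b}+O(sD).
\end{equation}
Both $\lambda(z)$ and $\lambda(w)$ have positive real part, so
$\Im\log\chi=\arg\lambda(w)-\arg\lambda(z)$. The terms containing $c$ in
\eqref{eq:du} and \eqref{eq:chi} therefore cancel in $I$, and
\begin{equation}\label{eq:dI}
I(w)-I(z)=O(sD).
\end{equation}

If $s_{1}$ is small enough, the real part of \eqref{eq:chi} gives
$-3D\leq\log|\chi|\leq-D$. The lower bound proves (2), since $D\leq b$. The upper
bound and Lemma \ref{lem:s}(1) give
\[
|\lambda(z)|-|\lambda(w)|\geq|\lambda(z)|(1-e^{-D})\geq\frac{s}{3}\cdot\frac{D}{2}.
\]
Together with \eqref{eq:dI}, this proves (3).
\end{proof}

The bounds in (3) telescope along an orbit. This yields a comparison with the flow
which is valid for all times and uniform in $F$.

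\begin{prop}\label{prop:shadow}
There is an absolute constant $s_{*}>0$ with the following property. Suppose that
$s(z)\leq s_{*}$, and put $\tau_{n}=\Re(h(z_{n})-h(z))$. Then, for every $n\geq0$,
\begin{enumerate}
\item $s(z_{n})\leq s_{1}$ and $|u(z_{n})-u(z)|\leq2$;
\item $|\tau_{n+1}-\tau_{n}-1|\leq1/10$;
\item $\rho(z_{n},\phi_{\tau}(z))\leq8s(z_{n})$ for $\tau_{n}\leq\tau\leq\tau_{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $s_{*}=\min\{s_{1}/2,\,1/(2C_{1})\}$. By Lemma \ref{lem:s},
$|\lambda(z_{n})|\leq|\lambda(z)|\leq s(z)/2$, and hence
\[
s(z_{n})\leq\frac{2|\lambda(z_{n})|}{1-|\lambda(z_{n})|}\leq2s(z)\leq s_{1}.
\]
So Proposition \ref{prop:one} applies at every point of the orbit. Its part (1)
gives (2). Summing its part (3), we find
\[
|I(z_{n})-I(z)|\leq C_{1}|\lambda(z)|\leq1/4.
\]
Thus $|u(z_{n})-u(z)|\leq\pi/2+1/4<2$. Finally, for
$\tau_{n}\leq\tau\leq\tau_{n+1}$ the point $h(\phi_{\tau}(z))=h(z)+\tau$ lies within
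distance $4$ of $h(z_{n})$. Since $8s(z_{n})<1$, part (3) follows from
\eqref{eq:near}.
\end{proof}

Points with $s(z)\leq s_{*}$ always exist, because $s(iy)\to0$. We can now
characterize the step.

\begin{thm}\label{thm:main}
Let $F$ be a parabolic self-map of $\C^{+}$ with Denjoy--Wolff point $\infty$, and
let $p(z)=F(z)-z$. The following are equivalent:
\begin{enumerate}
\item $F$ has positive hyperbolic step.
\item The function $\Im\int_{i}^{z}d\zeta/p(\zeta)$ is bounded above or bounded below
on $\C^{+}$.
\item For some $\varepsilon\in\{1,-1\}$,
\[
\int_{0}^{\infty}\frac{\Im p(\varepsilon x+i)}{|p(\varepsilon x+i)|^{2}}\,dx<\infty
\qquad\text{and}\qquad\lim_{y\to\infty}\frac{\varepsilon}{p(iy)}\geq0.
\]
\item There are $\beta\in\R$ and a positive measure $\nu$ with
$\int(1+|t|)^{-1}d\nu<\infty$ such that
\[
\frac{1}{p(z)}=\beta+\int_{\R}\frac{d\nu(t)}{z-t},
\]
and either $\beta\geq0$ and $\nu([0,\infty))<\infty$, or $\beta\leq0$ and
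$\nu((-\infty,0])<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:J} and Proposition \ref{prop:u} show that (2), (3) and (4) are
equivalent, and that the limit in (3) exists whenever the integral is finite. Choose
$z$ with $s(z)\leq s_{*}$. By Proposition \ref{prop:shadow}, $\Im h(z_{n})$ is
bounded and $\Re h(z_{n})\to+\infty$.

Assume (2). Then $\Omega$ lies in a half-plane bounded by a horizontal line, so
$\dist(h(z_{n}),\partial\Omega)$ is bounded. By the first inequality in
\eqref{eq:koebe}, $\inf_{n}s(z_{n})>0$. This is (1).

Assume that (2) fails, and let $R>0$. There is a compact path in $\Omega$ from a
point with imaginary part less than $-R$ to a point with imaginary part greater than
$R$. Let $T$ be the largest real part on this path. Since
$\Omega+\tau\subset\Omega$ for $\tau\geq0$, the domain $\Omega$ contains the half-strip
\[
\{\zeta:\ \Re\zeta>T,\ |\Im\zeta|\leq R\}.
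\]
As $R$ is arbitrary, $\dist(h(z_{n}),\partial\Omega)\to\infty$. The second inequality
in \eqref{eq:koebe} gives $s(z_{n})\to0$, so (1) fails.
\end{proof}

In particular, the maps $z+cp(z)$ with $c>0$, which correspond to the boolean
convolution powers of $\mu$, all belong to the same class.

For an example, let $0<b<a<1$ and
\[
F(z)=z+z^{a}-(-z)^{b},
\]
with principal branches. The measure $\sigma$ is not symmetric, and its first moment
is infinite on both half-lines. The integrand of $J_{-}$ is of order $x^{-a}$ at
infinity, that of $J_{+}$ is of order $x^{b-2a}$, and $1/p(iy)\to0$. Hence $F$ has
positive step exactly when $b<2a-1$.

\section{Application to Recurrence and Inner Functions}

In this section we study the series
\begin{equation}\label{eq:series}
\sum_{n=0}^{\infty}\frac{\Im z_{n}}{|z_{n}|^{2}}.
\end{equation}
Its convergence is the Blaschke condition for the orbit. For $z=i$, its $n$th term
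is $\int(1+t^{2})^{-1}d\mu^{\rhd n}(t)$. Divergence is thus a form of recurrence for
the monotone random walk with step distribution $\mu$, and the test below is an
analogue of the Chung--Fuchs criterion in Spitzer's form \cite{Spi}.

We begin with the flow, using the positive harmonic function
\[
v(z)=-\Im\frac{1}{z+i}=\frac{1+\Im z}{|z+i|^{2}}.
\]
By the Harnack and Schwarz--Pick inequalities, the convergence of
$\sum_{n}v(z_{n})$ does not depend on $z$. The same is true of
$\int_{0}^{\infty}v(\phi_{\tau}(z))\,d\tau$.

\begin{prop}\label{prop:flow}
The integral $\int_{0}^{\infty}v(\phi_{\tau}(z))\,d\tau$ converges if and only if
$J_{0}<\infty$.
\end{prop}

\begin{proof}
Set
\[
g(z)=\int_{i}^{z}\frac{d\zeta}{(\zeta+i)p(\zeta)},\qquad
P_{T}(z)=\int_{0}^{T}v(\phi_{\tau}(z))\,d\tau.
\]
Since $\partial_{\tau}\,g(\phi_{\tau})=1/(\phi_{\tau}+i)$, we have
\begin{equation}\label{eq:P}
P_{T}(z)=\Im g(z)-\Im g(\phi_{T}(z)).
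\end{equation}
Differentiating $h\circ\phi_{T}=h+T$ gives $\phi_{T}'/p(\phi_{T})=1/p$. Hence
\[
(g\circ\phi_{T})'=\frac{1}{(\phi_{T}+i)\,p},
\]
and this tends to zero locally uniformly by Lemma \ref{lem:h}. Therefore, for $Y>1$,
\[
\lim_{T\to\infty}\left[P_{T}(i)-P_{T}(iY)\right]=-\Im g(iY)
=\int_{1}^{Y}\frac{\Im p(iy)}{|p(iy)|^{2}}\,\frac{dy}{y+1}.
\]
As $P_{T}(iY)\geq0$, it follows that
$J_{0}\leq2\int_{0}^{\infty}v(\phi_{\tau}(i))\,d\tau$.

Conversely, suppose that $J_{0}<\infty$. With $\ell_{t}(z)=\log(z-t)-\log(z+i)$,
formula \eqref{eq:beta} gives
\[
g(z)=\beta\log\frac{z+i}{2i}+\int_{\R}\frac{\ell_{t}(z)-\ell_{t}(i)}{t+i}\,d\nu(t).
\]
Write $L=\ell_{t}(z)-\ell_{t}(i)$. Then $|\Im L|\leq2\pi$. Also
$\Re L\leq\log(4+2|t|)$, because
\[
\left|\frac{z-t}{z+i}\right|\leq1+|t+i|\leq2+|t|,\qquad
\left|\frac{i-t}{2i}\right|\geq\frac{1}{2}.
\]
The imaginary part of $L/(t+i)$ is $(t\,\Im L-\Re L)/(1+t^{2})$. So for all
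$z\in\C^{+}$,
\[
\Im g(z)\geq-\pi|\beta|-\int_{\R}\frac{2\pi|t|+\log(4+2|t|)}{1+t^{2}}\,d\nu(t)>-\infty.
\]
By \eqref{eq:P}, $P_{T}(z)$ is bounded in $T$.
\end{proof}

\begin{thm}\label{thm:rec}
For every parabolic $F$ with Denjoy--Wolff point $\infty$, the following are
equivalent:
\begin{enumerate}
\item The series \eqref{eq:series} diverges for some, or equivalently every,
$z\in\C^{+}$.
\item $J_{0}=\infty$.
\item In \eqref{eq:q}, either $\alpha>0$ or $\int(1+|t|)^{-1}d\nu(t)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:J} gives the equivalence of (2) and (3). Since $\Im z_{n}\geq\Im z$,
the terms of \eqref{eq:series} are comparable with $v(z_{n})$. We may therefore
assume that $s(z)\leq s_{*}$. By Proposition \ref{prop:shadow}, the intervals
$[\tau_{n},\tau_{n+1}]$ cover $[0,\infty)$ and have lengths between $9/10$ and
$11/10$. On the $n$th interval we have $\rho(z_{n},\phi_{\tau}(z))\leq4/5$, so
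Harnack's inequality gives
\[
v(z_{n})/9\leq v(\phi_{\tau}(z))\leq9\,v(z_{n}).
\]
Thus $\sum_{n}v(z_{n})$ and $\int_{0}^{\infty}v(\phi_{\tau}(z))\,d\tau$ converge or
diverge together. Proposition \ref{prop:flow} completes the proof.
\end{proof}

\begin{cor}\label{cor:mean}
If $1/p(iy)$ has no finite real limit as $y\to\infty$, then \eqref{eq:series}
diverges. In particular, it diverges whenever $\mu$ has mean zero.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:rec} and \eqref{eq:beta}. If $\mu$
has mean zero, then dominated convergence gives
\[
E_{\mu}(iy)=\frac{F_{\mu}(iy)}{iy}\int_{\R}\frac{iyt}{iy-t}\,d\mu(t)\to0,
\]
so $|1/p(iy)|\to\infty$.
\end{proof}

Now suppose that $F$ is inner, that is, $\sigma$ is singular. The boundary map
$T(x)=\lim_{y\to0^{+}}F(x+iy)$ then preserves Lebesgue measure on $\R$. We use two
known facts \cite{Aar1,Aar2,DM}. First, $T$ is conservative if \eqref{eq:series}
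diverges, and totally dissipative otherwise. Second, $T$ is exact if $F$ has zero
step, and is not ergodic if $F$ has positive step. Combining these with Theorems
\ref{thm:main} and \ref{thm:rec} gives a complete classification.

\begin{cor}\label{cor:inner}
For a parabolic inner function $F$ with Denjoy--Wolff point $\infty$, exactly one of
the following holds.
\begin{enumerate}
\item $J_{0}=\infty$. Then $T$ is conservative and exact.
\item $J_{+}<\infty$ and $\beta\geq0$, or $J_{-}<\infty$ and $\beta\leq0$. Then $T$ is
totally dissipative and not ergodic.
\item $J_{0}<\infty$ and the conditions in \textup{(2)} fail. Then $T$ is totally
dissipative and exact.
\end{enumerate}
\end{cor}

For meromorphic inner functions, \eqref{eq:index} turns these conditions into
statements about fixed points. For instance, $T$ is conservative exactly when
$\alpha>0$ or
\[
\sum_{k}\frac{1}{(1+|x_{k}|)(F'(x_{k})-1)}=\infty.
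\]
This recovers the conservativity of $x-1/x$, where $\alpha=1$, and of $x+\tan x$,
where $x_{k}=k\pi$ and $F'(x_{k})=2$. To obtain the other two cases, take $a>0$ and
\[
\frac{1}{p(z)}=\sum_{k=1}^{\infty}\left(\frac{k^{-1}}{z+k}+\frac{k^{-a}}{z-k}\right).
\]
Here $\nu$ has infinite mass, so $y/|p(iy)|\to\infty$ and $F$ is parabolic. We have
$J_{0}<\infty$, $J_{-}=\infty$ and $\beta=0$. Thus case (2) occurs for $a>1$, and case
(3) occurs for $a\leq1$.

\section{Slopes of Orbits}

The \emph{slope set} of an orbit is the set of cluster points of $\arg z_{n}$. Orbits
of positive step approach $\infty$ tangentially \cite{Pom}. For zero step, the slope
set can be a nondegenerate interval; see \cite{CCR2} and the references there. The
next result computes it from $p$.

\begin{thm}\label{thm:slope}
Suppose that $F$ has zero step. For every $y\geq1$, the equation $u(x+iy)=0$ has a
unique real solution $x(y)$. The slope set of every orbit is the set of cluster points
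of $\arg(x(y)+iy)$ as $y\to\infty$. Moreover, for $0<\theta<\pi$ put
\[
Q_{\theta}(r)=\frac{|u(re^{i\theta})|}{r\,|\Im(1/p(re^{i\theta}))|}.
\]
Then $\theta$ belongs to the slope set if and only if
$\liminf_{r\to\infty}Q_{\theta}(r)=0$, and $\arg z_{n}\to\theta$ if and only if
$\lim_{r\to\infty}Q_{\theta}(r)=0$.
\end{thm}

\begin{proof}
Real translations have positive step, so $\Im p>0$. Since $s(z_{n})\to0$, we may
discard finitely many points of the orbit and assume that $s(z)\leq s_{*}$.

Put $b_{n}=\Im p(z_{n})/\Im z_{n}$. Since $\lambda(z_{n})\to0$, Proposition
\ref{prop:one}(2) forces $\sum_{n}b_{n}=\infty$. As
$\Im z_{n+1}=(1+b_{n})\Im z_{n}$, it follows that $\Im z_{n}\to\infty$.

We have $h(\phi_{\tau}(i))=\tau$. By Proposition \ref{prop:shadow}, $|\tau-h(z_{n})|$
is bounded uniformly for $\Re h(z_{n})\leq\tau\leq\Re h(z_{n+1})$, and these intervals
cover all large $\tau$. By \eqref{eq:near}, for large $n$ and such $\tau$,
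\[
\rho(z_{n},\phi_{\tau}(i))=O(s(z_{n}))\to0.
\]
Thus $\arg z_{n}$ and $\arg\phi_{\tau}(i)$ have the same cluster points, and
$\Im\phi_{\tau}(i)$ increases from $1$ to $\infty$. Along this trajectory $u=0$. Also
$\partial_{x}u=\Im(1/p)<0$. Hence $x(y)$ exists and is unique, and the trajectory is
the curve $x(y)+iy$.

Finally, let $\zeta=re^{i\theta}$ with $y=\Im\zeta\geq1$, and put
$\delta=|x(y)/y-\cot\theta|$. The number $|u(\zeta)|$ is the integral of $-\Im(1/p)$
over the horizontal segment from $\zeta$ to $x(y)+iy$. Since
$d(\zeta,\zeta+ty)\leq|t|$ for real $t$, Harnack's inequality gives
\[
1-e^{-\delta}\leq\frac{Q_{\theta}(r)}{\sin\theta}\leq e^{\delta}-1.
\]
So along any sequence $r\to\infty$, we have $Q_{\theta}(r)\to0$ if and only if
$\delta\to0$. This proves the last two assertions.
\end{proof}

In particular, the orbits of a map of zero step approach $\infty$ orthogonally to the
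real axis if and only if
\[
\int_{1}^{y}\Re\frac{1}{p(it)}\,dt=o\left(\frac{y\,\Im p(iy)}{|p(iy)|^{2}}\right),
\qquad y\to\infty.
\]

\end{document}
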